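# Rigidity of higher cohomology operations and the Adams spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Blanc showed that the $n$-th Postnikov section of the Eilenberg–Mac Lane mapping algebra determines the mod $p$ Adams spectral sequence through the $E_{n+2}$-term. We prove that the section with $n=2p-3$ has only one continuation to all orders. It therefore determines every term of the Adams spectral sequence of the sphere, and even the $\infty$-category of finite $p$-complete spectra. At $p=2$, secondary operations suffice. We also prove a version in bounded degrees, for which $2p-3$ is optimal at every prime. Finally, we show that no continuation is differential graded, so Baues's strictification conjecture fails at every prime.

## 1. Introduction

Fix a prime $p$. Put $q=2p-2$ and $H=H\mathbb F_p$, and let $A$ be the Steenrod algebra. For $p=2$ write $\beta=Sq^1$ and $\mathcal P^i=Sq^{2i}$. Ring spectra are associative ($\mathbb E_1$). We write $M^d=\pi_{-d}M$, so that $\operatorname{End}(H)^*=A$.

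For a ring spectrum $R$, let $\mathcal T(R)$ be the $\infty$-category of finite sums of the right modules $\Sigma^iR$. The *Eilenberg–Mac Lane mapping theory* $\mathcal{EM}\simeq\mathcal T(\operatorname{End}(H))$ consists of the finite sums of the spectra $\Sigma^iH$. Let $P_n\mathcal T$ be obtained from $\mathcal T$ by taking the $n$-th Postnikov section of each mapping space. Thus $P_0\mathcal{EM}$ encodes $A$, and $P_1\mathcal{EM}$ is the track category of secondary operations. Equivalences between such categories are required to match the distinguished objects $\Sigma^iR$.

For left $R$-modules $M,M'$, a free resolution of $M$ gives a spectral sequence $E_m^R(M,M')$ with
$$E_2^R(M,M')=\operatorname{Ext}_{R^*}(M^*,M'^*).$$
It is independent of the resolution from $E_2$ on [Cr, §4]. Its terms are the higher order Ext-groups, computed from a strict resolution as in [BB, §16].

### Previous results

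Baues and Blanc [BB, Theorem B] proved that an $n$-th order resolution in the Eilenberg–Mac Lane mapping algebra computes the Adams $E_m$-term for $m\le n+2$. Their left cubical balls package the part of $P_n$ that this computation uses. Following [BF2, BBC], we formulate matters using $P_n$ itself.

The case $n=1$ is due to Baues and Jibladze [BJ]. See [BF1] for $n=2$, and [BBC] for unstable versions. Chua [Ch] strengthened the theorem by comparing modules over $P_n\mathcal{EM}$ with synthetic spectra modulo $\tau^{n+1}$. This adds products and hidden extensions, still at the level of $E_{n+2}$. In all these results the required order grows with the page.

Baues [Ba1] proved that $P_1\mathcal{EM}$ is modelled by a differential graded (DG) algebra over $\mathbb Z/p^2$; see also [BF3]. Chua showed that $P_n\mathcal{EM}$ is linear over a quotient of the sphere spectrum, which is $\mathbb Z/p^{n+1}$ when $n\le 2p-3$. Baues conjectured that DG models over $\mathbb Z/p^2$ exist in all orders ([Ba2]; [BB, end of §14]).

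### New results

If $R^*\cong A$, then $\tau_{\ge0}R=H$, so $R$ is an $H$-bimodule. The dual Steenrod algebra therefore acts on $R^*$. Let $\kappa$ and $\lambda$ be the actions of nonzero elements of degrees $1$ and $q$.

**Theorem A.** *For a ring spectrum $R$, the following are equivalent.*

* *(a) $R\simeq\operatorname{End}(H)$ as ring spectra.*
* *(b) $P_{2p-3}\mathcal T(R)\simeq P_{2p-3}\mathcal{EM}$.*
* *(c) $R^*\cong A$ as graded rings, $\kappa\beta\ne0$, and $\lambda\mathcal P^1\ne0$.*

*For $p=2$ they are also equivalent to each of the following.*

* *(d) $R^*\cong A$ and $\kappa Sq^1\neq0$.*
* *(e) $R^*\cong A$, and twice the identity of the fibre of $Sq^1\colon R\to\Sigma R$ is a nonzero module map.*

Call a spectrum *finite $p$-complete* if it lies in the smallest full stable subcategory of spectra containing $S^\wedge_p$.

**Corollary B.** *Assume (b). There is a contravariant equivalence $Y\mapsto M(Y)$ from finite $p$-complete spectra to left $R$-modules with finite-dimensional total homotopy. Under it, $E_m^R(M(Y),M(X))$ is the Adams $E_m$-term for maps $X\to Y$, with its differential, **for every $m\ge2$**. The sphere corresponds to the unique module whose homotopy is $\mathbb F_p$ in degree $0$.*

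So agreement of the algebra of operations with the topological one to order $n\ge2p-3$ gives all terms, with no restriction $m\le n+2$. In particular, Baues's DG algebra over $\mathbb Z/4$ determines the entire $2$-primary Adams spectral sequence of the sphere.

There is also a finite version. Let $\mathcal{EM}_{\le N}$ consist of the finite sums of $H,\Sigma H,\dots,\Sigma^NH$. A *Steenrod system of length $N$* is an additive $\infty$-category with the same homotopy groups of mapping spaces and the same composition products as $\mathcal{EM}_{\le N}$ (Definition 4.1).

**Theorem C.** *Let $N\ge\max(q,3)$, and let $\mathcal T$ be a Steenrod system of length $N+1$ with*
$$P_{2p-3}\mathcal T_{\le q}\simeq P_{2p-3}\mathcal{EM}_{\le q}.\tag{$*$}$$
*Then $\mathcal T_{\le N}\simeq\mathcal{EM}_{\le N}$. Consequently $\mathcal T$ computes every Adams differential of the sphere whose target has internal degree at most $N$. At every prime, the equivalence can fail if $2p-3$ is replaced by $2p-4$.*

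**Corollary D.** *For $n\ge2p-2$, the $\infty$-category $P_n\mathcal{EM}$ does not come from a DG category over any commutative ring. Moreover, no Steenrod system of length at least $\max(q,4)$ satisfying $(*)$ comes from a DG category.*

This disproves Baues's conjecture, with equivalence understood in the Dwyer–Kan sense of his theorem for $n=1$. At $p=2$ it answers the tertiary strictification problem of [BF2] negatively. The first assertion is the easy part, and is suggested by the appearance of $\eta$ in Chua's ground ring.

These are uniqueness theorems, and they do not supply an efficient algorithm. They identify spectral sequences through some ring isomorphism $R^*\cong A$, not necessarily one fixed in advance. A spectrum other than the sphere must still be specified by a module. The order in Theorem A is optimal for $p=2$; I do not know whether it is optimal there for odd $p$.

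### Method and credit

We construct an $R$-module with homotopy $\mathbb F_p$, using a cell-attachment argument of Dwyer, Greenlees and Iyengar [DGI, §2]. This gives a ring map $R\to\operatorname{End}(H)$. An algebraic lemma reduces its invertibility to its effect on $\beta$ and $\mathcal P^1$, and the bimodule structure controls these two classes.

The strategy resembles that of Schwede's rigidity theorem [S]. His hypothesis, however, is the whole triangulated stable homotopy category, which contains the stable stems. For $\operatorname{End}(H\mathbb F_2)$, the operation $\kappa$ is Kristensen's derivation [K].

## 2. Bimodules over $H$

A *bimodule* is a left module over the connective ring spectrum $\Lambda=H\otimes H^{op}$. Bimodules have Postnikov truncations, and those with homotopy only in degree $0$ are just $\mathbb F_p$-vector spaces.

The ring $\pi_*\Lambda$ is the dual Steenrod algebra. It is one-dimensional in degrees $1$ and $q$, and it is polynomial if $p=2$ [M]. Generators in these two degrees give natural operations on every bimodule,
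$$\kappa\colon M^d\to M^{d-1},\qquad \lambda\colon M^d\to M^{d-q}.$$
For $p=2$ we have $\lambda=\kappa^2$.

A ring spectrum with homotopy $\mathbb F_p$ in degree $0$ is canonically $H$. Hence a map between ring spectra with homotopy ring $A$ is a bimodule map, and commutes with $\kappa$ and $\lambda$.

**Lemma 2.1.**

1. *In $\operatorname{End}(H)$ we have $\kappa\beta\ne0$ and $\lambda\mathcal P^1\ne0$.*
2. *If $p=2$, every bimodule pairing $M\otimes_HM'\to M''$ satisfies $\kappa(xy)=(\kappa x)y+x(\kappa y)$.*
3. *If $M$ comes from a DG bimodule over two DG rings with homology $\mathbb F_p$ in degree $0$, then $\lambda=0$ on $M^*$.*

*Proof.* (1) Let $\mathrm{ev}\colon\operatorname{End}(H)\to H$ be evaluation at the unit. By the tensor–hom adjunction, composition with $\mathrm{ev}$ identifies bimodule maps $M\to\operatorname{End}(H)$ with left $H$-module maps $M\to H$.

A nonzero $a\in A^d$ gives a nonzero bimodule map $\Sigma^{-d}\Lambda\to\operatorname{End}(H)$. The corresponding $H$-module map $\Sigma^{-d}\Lambda\to H$ is nonzero, hence nonzero on $\pi_0$. Thus $\gamma a\ne0$ for some $\gamma\in\pi_d\Lambda$. Take $d=1$ and $d=q$.

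(2) By naturality and shifting, it suffices to treat $M=M'=\Lambda$, $x=y=1$, and $M''=\Lambda\otimes_H\Lambda=H^{\otimes3}$. Let $\xi$ generate $\pi_1\Lambda$, and let $\xi_{ij}\in\pi_1H^{\otimes3}$ be its image in the factors $i,j$. The claim is that $\xi_{13}=\xi_{12}+\xi_{23}$.

By the Künneth theorem, $\xi_{12},\xi_{23}$ is a basis. Multiplying the last two factors sends $(\xi_{13},\xi_{12},\xi_{23})$ to $(\xi,\xi,0)$. Multiplying the first two sends it to $(\xi,0,\xi)$. Both coefficients are therefore $1$.

(3) The action factors through $\Lambda\to H\otimes_{H\mathbb Z}H^{op}$. The target has homotopy $\operatorname{Tor}_*^{\mathbb Z}(\mathbb F_p,\mathbb F_p)$, which vanishes in degree $q\ge2$. ∎

The operation $\lambda$ connects homotopy groups that are $q$ degrees apart. The next lemma recovers it from a truncation spanning only $q-1$ degrees. We use Bökstedt's theorem that $\pi_m\mathrm{THH}(\mathbb F_p)$ is $\mathbb F_p$ for even $m\ge0$ and is zero otherwise (see [BCS]).

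**Lemma 2.2.** *Let $M,M'$ be bimodules with homotopy $\mathbb F_p$ in degrees $0,-1,-q$ and zero elsewhere. Suppose that $\kappa\colon\pi_{-1}\to\pi_0$ is nonzero for both, and that $\tau_{\le-1}M\simeq\tau_{\le-1}M'$ as bimodules. Then $M\simeq M'$.*

*Proof.* Let $L$ be the common truncation. Then $M$ and $M'$ are the fibres of bimodule maps $k,k'\colon L\to\Sigma H$. Neither map is zero, because $\kappa$ vanishes on $\pi_{-1}(H\oplus L)$.

The cofibre sequence $\Sigma^{-1}H\to L\to\Sigma^{-q}H$ gives an exact sequence
$$[H,\Sigma^{q+1}H]_\Lambda\to[L,\Sigma H]_\Lambda\to[H,\Sigma^2H]_\Lambda .$$
By adjunction, $[H,\Sigma^mH]_\Lambda$ is dual to $\pi_m(H\otimes_\Lambda H)=\pi_m\mathrm{THH}(\mathbb F_p)$. So the left group is $0$ and the right group is $\mathbb F_p$. Hence $k'$ is a unit multiple of $k$, and their fibres are equivalent. ∎

## 3. Endomorphisms of the Steenrod algebra

**Lemma 3.1.** *Let $q\le N\le\infty$, and let $\varphi$ be a graded algebra endomorphism of $A/A^{>N+1}$. If $\varphi(\beta)\ne0$ and $\varphi(\mathcal P^1)\ne0$, then $\varphi$ is bijective in degrees at most $N$.*

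*Proof.* The algebra $A$ is finite-dimensional in each degree, and is generated by $\beta$ and the $\mathcal P^{p^k}$. We use induction on the degree $d\le N$.

For $d\le q$ the claim is the hypothesis. If $A^d$ consists of decomposables, then $\varphi$ is onto in degree $d$ by induction, hence bijective. It remains to treat $d=qp^k$ with $k\ge1$.

Put $g=\mathcal P^{p^k}$, and let $B$ be the subalgebra generated by $A^{<d}$. By induction $\varphi$ maps $B^{\le N+1}$ onto itself, so it is injective there. Suppose $\varphi$ is not injective on $A^d=B^d+\mathbb F_pg$. Then it kills some $y=g-x$ with $x\in B^d$.

For every prime and every $b\ge1$ there is an Adem relation
$$\mathcal P^1\beta\mathcal P^b=b\,\beta\mathcal P^{b+1}+\mathcal P^{b+1}\beta .$$
Taking $b=p^k-1$ gives $g\beta-\beta g\in B$. Thus $y\beta-\beta y$ lies in $B^{d+1}\cap\ker\varphi=0$. That is, $y$ commutes with $\beta$.

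Let $u$ generate $H^1(B\mathbb Z/p;\mathbb F_p)$, and put $v=\beta u$. The subring $\mathbb F_p[v]$ is an $A$-submodule concentrated in even degrees, and it contains $A^{>0}u$. By the Cartan formula,
$$y(uv^m)-u\,y(v^m)\in\mathbb F_p[v].$$
This element has odd degree, so it is zero. Therefore
$$y(v^{m+1})=y\beta(uv^m)=\beta y(uv^m)=\beta\big(u\,y(v^m)\big)=v\,y(v^m).$$
Since $y(1)=0$, we get $y(v^m)=0$ for all $m$.

On the other hand, $v^{p^k}$ is killed by $\beta$ and by $\mathcal P^i$ for $0<i<p^k$, and hence by $x$. So $y(v^{p^k})=g(v^{p^k})=v^{p^{k+1}}\ne0$, a contradiction. ∎

## 4. Steenrod systems

A small additive $\infty$-category $\mathcal T$ embeds fully faithfully in the stable $\infty$-category of additive functors $\mathcal T^{op}\to\mathrm{Sp}$. There, the mapping spectra between objects of $\mathcal T$ are connective. An additive functor from $\mathcal T$ to a cocomplete stable $\infty$-category extends to a colimit-preserving functor on this envelope. See [L, §C.1.5].

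Given distinguished objects $K_i$ of $\mathcal T$, put
$$X_i=\Sigma^{-i}K_i,\qquad \mathcal T(i,j)=\operatorname{map}(X_i,X_j),$$
both formed in the envelope. Then $\mathcal T(i,j)^d=\pi_{j-i-d}\operatorname{Map}_{\mathcal T}(K_i,K_j)$ for $d\le j-i$, and this group vanishes for $d>j-i$. The functor $\mathcal T\to P_n\mathcal T$ gives
$$(P_n\mathcal T)(i,j)=\tau_{\le i-j+n}\mathcal T(i,j).\tag{1}$$
For $\mathcal T=\mathcal T(R)$ and $K_i=\Sigma^iR$, the inclusion into $R$-modules sends every $X_i$ to $R$. It gives identifications, compatible with composition,
$$\mathcal T(R)(i,j)=\tau_{\ge i-j}R.\tag{2}$$

**Definition 4.1.** A *Steenrod system of length $N$* is an additive $\infty$-category $\mathcal T$ whose objects are the finite sums of distinguished objects $K_0,\dots,K_N$, together with isomorphisms
$$\mathcal T(i,j)^d\cong A^d\qquad(d\le j-i)$$
that carry composition to multiplication in $A$. We write $\mathcal T_{\le m}$ for the subsystem generated by $K_0,\dots,K_m$.

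By (2), any $R$ with $R^*\cong A$ gives Steenrod systems $\mathcal T(R)_{\le N}$.

In a Steenrod system, $\mathcal T(i,j)=0$ for $j<i$ and $\mathcal T(i,i)=H$. So each $\mathcal T(i,j)$ is a bimodule. Let $t_j\in\mathcal T(j,j+1)^0$ correspond to $1\in A$. The bimodule $\mathcal T(j,j+1)$ is the unit bimodule $H$, with generator $t_j$. Composition with $t_j$ on either side is therefore a bimodule map.

It follows that $\kappa$ and $\lambda$ define operations on $A^{\le N}$ that do not depend on the pair $(i,j)$ used to compute them. For $\mathcal T(R)_{\le N}$ they are the operations of $R$.

**Proposition 4.2.** *Let $\mathcal T$ be a Steenrod system of length at least $\max(q,4)$. Suppose either that $(*)$ holds, or that $p=2$ and $\kappa Sq^1\ne0$. Then $\kappa\beta\ne0$ and $\lambda\mathcal P^1\ne0$.*

*Proof.* Assume $(*)$. By (1) with $n=q-1\ge1$, there are bimodule equivalences
$$\mathcal T(0,1)\simeq\mathcal{EM}(0,1),\qquad \tau_{\le-1}\mathcal T(0,q)\simeq\tau_{\le-1}\mathcal{EM}(0,q).$$
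The first gives $\kappa\beta\ne0$, by Lemma 2.1(1). The second and Lemma 2.2 then give $\mathcal T(0,q)\simeq\mathcal{EM}(0,q)$. Hence $\lambda\mathcal P^1\ne0$, again by Lemma 2.1(1).

Now assume $p=2$ and $\kappa Sq^1=1$. Write $\kappa Sq^2=c\,Sq^1$. Apply Lemma 2.1(2) to the relation $Sq^2Sq^2=Sq^1Sq^2Sq^1$. Since $Sq^1Sq^1=0$, we obtain
$$c\,(Sq^1Sq^2+Sq^2Sq^1)=Sq^2Sq^1+Sq^1Sq^2 .$$
The right side is nonzero, so $c=1$. Thus $\lambda Sq^2=\kappa^2Sq^2=1$. ∎

## 5. Proofs of Theorem A and Corollary B

**Lemma 5.1** (compare [DGI, §2]). *Suppose $R^*\cong A$. There is a left $R$-module $F$ with homotopy $\mathbb F_p$ in degree $0$. If a module $M$ has $\pi_{<0}M=0$, then every element of $\pi_0M$ is in the image of some map $F\to M$. In particular, $F$ is unique up to equivalence.*

*Proof.* Start with $F^{(0)}=R$. Suppose $F^{(r)}$ has $\pi_0=\mathbb F_p$ and no positive homotopy. A homogeneous basis of its negative homotopy gives a map $Q\to F^{(r)}$, where $Q$ is a sum of modules $\Sigma^{-d}R$ with $d\ge1$. This map is onto on negative homotopy and bijective on $\pi_{-1}$.

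Let $F^{(r+1)}$ be its cofibre. Then $F^{(r)}\to F^{(r+1)}$ is bijective on nonnegative homotopy and zero on negative homotopy. Put $F=\operatorname{colim}F^{(r)}$.

If $\pi_{<0}M=0$, then $[Q,M]=0$ at each stage. So every map $R\to M$ extends over $F$. ∎

The underlying spectrum of $F$ is $H$. The action of $R$ on $F$ is therefore a ring map
$$\Phi\colon R\to\operatorname{End}(H).$$
It induces a graded algebra map $\varphi\colon A\to A$ that intertwines the operations $\kappa,\lambda$ of $R$ with those of $\operatorname{End}(H)$.

**Proof of Theorem A.** The implication (a)⇒(b) is clear.

*(b)⇒(c).* Put $n=2p-3\ge1$. By (1) and (2), the equivalence gives additive isomorphisms $f_{ij}\colon R^d\to A^d$ for $j-i-n\le d\le j-i$, compatible with products. After rescaling the objects by units of $\mathbb F_p$, we may assume $f_{i,i+1}(1)=1$ for all $i$. Composing with these elements shows that, for $a\in R^d$,
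$$f_{i,i+d}(a)=f_{i,i+d+1}(a)=f_{i+1,i+d+1}(a).$$
So $f_{i,i+d}(a)$ is independent of $i$, and this defines a ring isomorphism $R^*\cong A$. Now apply Proposition 4.2 to $\mathcal T(R)_{\le N}$ for large $N$.

*(c)⇒(a).* The map $\varphi$ is the identity in degree $0$. Hence
$$\kappa\varphi(\beta)=\varphi(\kappa\beta)\ne0,\qquad \lambda\varphi(\mathcal P^1)=\varphi(\lambda\mathcal P^1)\ne0 .$$
By Lemma 3.1, $\varphi$ is bijective. So $\Phi$ is an equivalence.

Now let $p=2$. Proposition 4.2 gives (c)⇔(d). Let $W$ be the fibre of the right module map $Sq^1\colon R\to\Sigma R$, so that there is a triangle
$$R\xrightarrow{\ \iota\ }W\xrightarrow{\ \pi\ }R\xrightarrow{Sq^1}\Sigma R .$$

*(a)⇒(e).* For $R=\operatorname{End}(H)$ we have $W\otimes_RH\simeq H\mathbb Z/4$, whose identity is not killed by $2$.

*(e)⇒(d).* The long exact sequence gives $[R,W]=\mathbb F_2\,\iota$. So $2\,\mathrm{id}_W$ vanishes on $\iota$, and hence factors through $\pi$. Being nonzero, it equals $\iota\pi$. Applying $-\otimes_RF$ gives a short exact sequence
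$$0\to\mathbb F_2\xrightarrow{\iota}\pi_0(W\otimes_RF)\xrightarrow{\pi}\mathbb F_2\to0$$
in which $2=\iota\pi\ne0$ on the middle group. The spectrum $W\otimes_RF$ is the fibre of $\varphi(Sq^1)$, so $\varphi(Sq^1)\ne0$. Therefore $\varphi(\kappa Sq^1)=\kappa\varphi(Sq^1)\ne0$ by Lemma 2.1(1). ∎

**Proof of Corollary B.** By Theorem A we may take $R=\operatorname{End}(H)$. Put $M(Y)=\operatorname{map}(Y,H)$, and let $K^\bullet=H^{\otimes(\bullet+1)}\otimes Y$ be the canonical Adams resolution.

Each $K^s$ is a bounded below sum of shifts of $H$, with finitely many summands in each degree. This sum is also a product. Hence $M(K^s)$ is a free module, and
$$\operatorname{map}(X,K^s)\simeq\operatorname{map}_R(M(K^s),M(X)).$$
On homotopy, $M(K^\bullet)\to M(Y)$ is the bar resolution of $H^*Y$. So $|M(K^\bullet)|\simeq M(Y)$, and the skeletal filtration is a free resolution. Thus $E^R_m(M(Y),M(X))$ is the spectral sequence of the cosimplicial spectrum $\operatorname{map}(X,K^\bullet)$, which is the Adams spectral sequence.

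For bounded below $Y$, the totalization of $K^\bullet$ is the $p$-completion of $Y$ [Bo, §6]. So the exact functor $M(-)$ is fully faithful on finite $p$-complete spectra. It sends $S^\wedge_p$ to $F$, by uniqueness in Lemma 5.1.

Finally, let $M\ne0$ have finite-dimensional total homotopy, with lowest nonzero group $\pi_eM$. Lemma 5.1 gives a map $\Sigma^eF\to M$ that is injective on homotopy. Its cofibre has smaller total dimension. By induction, $M$ lies in the essential image. ∎

## 6. Proof of Theorem C

### The trivial module

Let $\mathcal T$ be a Steenrod system. A *module* is an additive functor $M\colon\mathcal T\to\mathrm{Sp}$. Write $M_j=M(X_j)=\Sigma^{-j}M(K_j)$. The module $C^i=\mathcal T(i,-)$ corepresents $M\mapsto M_i$.

**Lemma 6.1.** *Up to equivalence there is exactly one module $F$ such that every $F_j\simeq H$ and every $t_j\colon F_j\to F_{j+1}$ is an equivalence.*

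*Proof.* Through the $t_j$, each $\pi_mM$ is a diagram of vector spaces $V_0\to V_1\to\cdots$. Call such a diagram *free* if all its maps are injective. Subdiagrams of free diagrams are free. Choosing compatible bases writes any free diagram as a sum of the diagrams $\pi_0C^i$. By Definition 4.1, every $\pi_mC^i$ is free.

Start with $F^{(0)}=C^0$. Suppose that $F^{(r)}$ has no positive homotopy, that $\pi_0F^{(r)}=\pi_0C^0$, and that each $\pi_{-d}F^{(r)}$ is free. Decomposing these diagrams for $d\ge1$ gives a map $Q\to F^{(r)}$, where $Q$ is a sum of modules $\Sigma^{-d}C^i$ with $d\ge1$. This map is onto on negative homotopy and bijective on $\pi_{-1}$.

Its cofibre $F^{(r+1)}$ has the same nonnegative homotopy as $F^{(r)}$. For $d\ge1$, the diagram $\pi_{-d}F^{(r+1)}$ embeds in $\pi_{-d-1}Q$, so it is free and the induction continues. The maps $F^{(r)}\to F^{(r+1)}$ vanish on negative homotopy, so their colimit $F$ has the required properties.

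If $F'$ is another such module, a generator of $\pi_0F'_0$ gives a map $C^0\to F'$. It extends over $F$ because $[Q,F']=0$ at every stage. The extension is an equivalence. ∎

### The equivalence

Let $\mathcal T$ have length $N+1$ and satisfy $(*)$. Identify the spectra $F_j$ with $H$ so that each $t_j$ acts as the identity. The functor $F$ gives bimodule maps $\mathcal T(i,j)\to\operatorname{End}(H)$, and hence maps
$$\varphi_{ij}\colon A^{\le j-i}\to A^{\le j-i}.$$

These maps respect composition and send each $t_j$ to $1$. They are therefore restrictions of a single algebra endomorphism $\varphi$ of $A/A^{>N+1}$. It intertwines the operations $\kappa,\lambda$ of $\mathcal T$ with those of $\operatorname{End}(H)$.

By Proposition 4.2, $\varphi(\beta)\ne0$ and $\varphi(\mathcal P^1)\ne0$. By Lemma 3.1, $\varphi$ is bijective in degrees at most $N$.

Now $F(K_i)\simeq\Sigma^iH$, and $F$ acts on $\pi_m\operatorname{Map}(K_i,K_j)$ as $\varphi$ in degree $j-i-m$. Hence $F$ restricts to an equivalence $\mathcal T_{\le N}\to\mathcal{EM}_{\le N}$.

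### The differentials

For any Steenrod system, resolve $F$ by sums of shifts of the $C^i$ and apply $\operatorname{map}(-,F)$. This gives a spectral sequence $E'_r$. By Lemma 6.1, from $E_2$ on it depends only on the equivalence class of the system. It therefore suffices to identify it for $\mathcal{EM}_{\le N}$.

There $F$ is the inclusion into spectra. The cosimplicial object $\tau_{\le N}H^{\otimes(\bullet+1)}$ lies in $\mathcal{EM}_{\le N}$. The modules it corepresents resolve $F$, because on homotopy they give the bar resolution of $\mathbb F_p$ in degrees at most $N$. So $E'_r$ is the spectral sequence of this cosimplicial spectrum.

Truncation gives a map $E_r^{s,t}\to E_r'^{\,s,t}$ from the Adams spectral sequence of the sphere. For $r=2$ it is bijective when $t\le N$. Since $d_r$ raises $t$ by $r-1$, induction on $r$ shows that the map is injective for $t\le N$ and bijective for $t+r-2\le N$. Thus $E'_r$ computes every differential whose target has internal degree at most $N$.

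### Sharpness

For $p=2$, let $R$ be the DG ring $A$ with zero differential. Then $P_0\mathcal T(R)\simeq P_0\mathcal{EM}$, but $\lambda=0$ by Lemma 2.1(3). So order $0$ suffices in neither Theorem A nor Theorem C.

Let $p$ be odd, and put $n=q-2=2p-4$. We regard systems as spectrally enriched categories on the objects $X_0,\dots,X_{q+1}$. Let $\mathcal Z$ be obtained from the $H\mathbb Z$-modules $\Sigma^iH$, so that
$$\mathcal Z(i,j)=\tau_{\ge i-j}\operatorname{End}_{H\mathbb Z}(H).$$
The ring $\operatorname{End}_{H\mathbb Z}(H)^*$ is exterior on $\beta$. Put $\mathcal U=P_n\mathcal Z$ and $\mathcal V=P_n\mathcal{EM}_{\le q+1}$. The forgetful functor induces $\mathcal U\to\mathcal V$, and (1) shows the following.

* If $j-i<q$, then $\mathcal U(i,j)\simeq\mathcal V(i,j)$.
* If $j-i\ge q$, then $\mathcal U(i,j)=0$, and the homotopy of $\mathcal V(i,j)$ is $\bigoplus_{q\le d\le j-i}A^d$.

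Let $I\to\mathcal V$ be the $\mathcal V$-bimodule that agrees with $\mathcal V$ when $j-i\ge q$ and vanishes otherwise. It exists because $\mathcal V(i,j)=0$ for $j<i$, so that composition never decreases $j-i$.

Since $2q>q+1$, both $I\otimes_{\mathcal U}I$ and $I\otimes_{\mathcal Z}I$ vanish. Hence the tensor algebra on $I$ over $\mathcal U$ is $\mathcal U\oplus I$, and its natural map to $\mathcal V$ is an equivalence.

Let $\mathcal T=\mathcal Z\oplus I$ be the tensor algebra on $I$ over $\mathcal Z$. Its homotopy groups are those required in Definition 4.1. Products within $\mathcal Z$ are those of the exterior algebra on $\beta$, and products involving $I$ are computed in $\mathcal V$. Thus $\mathcal T$ is a Steenrod system of length $q+1$, and
$$P_n\mathcal T\simeq\mathcal U\oplus I\simeq P_n\mathcal{EM}_{\le q+1}.$$
However, $\mathcal T(0,q)=\mathcal Z(0,q)\oplus I(0,q)$ as bimodules, so $\lambda\mathcal P^1=0$. By Lemma 2.1(1), $\mathcal T_{\le q}\not\simeq\mathcal{EM}_{\le q}$. This is the required counterexample, with $N=q$. ∎

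## 7. Proof of Corollary D

Suppose a Steenrod system $\mathcal T$ is the underlying $\infty$-category of a DG category. Restrict scalars to $\mathbb Z$ and replace the Hom-complexes by their connective covers.

The Yoneda embedding in the derived category then identifies each $\mathcal T(i,j)$ with a shift of a Hom-complex, as a bimodule over the two endomorphism DG rings. Lemma 2.1(3) gives $\lambda=0$. By Proposition 4.2, this is impossible if $\mathcal T$ has length at least $\max(q,4)$ and satisfies $(*)$.

For the first assertion, note that the mapping spaces of $\mathcal{EM}_{\le q}$ are $q$-truncated. So $\mathcal{EM}_{\le q}$ is a full subcategory of $P_n\mathcal{EM}$ whenever $n\ge q$. It has $\lambda\mathcal P^1\ne0$ by Lemma 2.1(1), so $P_n\mathcal{EM}$ has no DG model. ∎
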